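\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{\bf Hyper-Regular High Dimensional Expanders\\ from Words without Close Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(d_0,\ldots,d_{n-1})$-regular if, for each $0\le k<n$, the common neighbors of any $k$-clique induce a $d_k$-regular graph. Friedgut and Iluz proved that for every $n$ there are infinite families of such graphs whose clique complexes are arbitrarily good high dimensional expanders. Their proof symmetrizes the Kaufman--Oppenheim complexes by means of a graph product. We give a short, self-contained proof that needs neither these complexes nor the product. Our graphs are coset graphs of the group generated by $1+x_0,\ldots,1+x_n$, where the $x_i$ are noncommuting variables and a monomial is zero if it is too long or repeats a variable too soon. All links are identified by permuting the variables and setting them to zero. The resulting degrees are also smaller.
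\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite graph. The \emph{link} of a clique is the subgraph induced on its common neighbors, and the link of the empty clique is $\Gamma$. Given $d_0>\cdots>d_{n-1}>0$, the graph is called \emph{$(d_0,\ldots,d_{n-1})$-regular}, or \emph{hyper-regular}, when the link of each clique with $k$ vertices is $d_k$-regular, for $0\le k\le n-1$.

\begin{example}
In the complete multipartite graph with $n+1$ parts of size $p$, the link of a vertex is the same kind of graph with one part fewer. This graph is therefore $(np,(n-1)p,\ldots,p)$-regular.
\end{example}

This example expands very well, but it cannot grow unless its degrees do. Dinur asked whether there are arbitrarily large hyper-regular graphs with fixed degrees which, together with their links, are good expanders (see \cite{FI}). In such graphs the weighted random walks of the theory of high dimensional expanders become simple random walks.

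\paragraph*{Previous work}
\begin{enumerate}
\item Chapman, Linial and Peled \cite{CLP} constructed $(d_0,d_1)$-regular expanders with expanding links. Conder, Lubotzky, Schillewaert and Thilmany \cite{CLST} obtained hyper-regular expanders from Coxeter groups; in their examples with large $n$, some links are disconnected.
\item Kaufman and Oppenheim \cite{KO} built bounded degree high dimensional expanders from cosets in groups of elementary matrices, and Harsha and Saptharishi \cite{HS} gave an elementary analysis of them. Variants appear in \cite{OP,GV,Li}. The generating subgroups in \cite{KO} are arranged in a cycle, and non-consecutive ones commute. As a result, these complexes are not hyper-regular in dimension above two.
\item Friedgut and Iluz \cite{FI} answered Dinur's question by proving Theorem~\ref{thm:main} below. They define a product of multipartite graphs, show that it preserves connectivity and expansion under suitable hypotheses, and multiply $(n+1)!$ relabeled copies of a complex from \cite{KO}. The simplest earlier proof we know of is this one, with \cite{HS} supplying the expansion of the factors.
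\end{enumerate}

\paragraph*{Main results}
We give a direct proof of the main theorem of \cite{FI}.

\begin{theorem}\label{thm:main}
Let $\lambda>0$ and $n\ge1$. There are integers $d_0>\cdots>d_{n-1}>0$ and arbitrarily large finite $(d_0,\ldots,d_{n-1})$-regular graphs whose clique complexes are $\lambda$-high dimensional expanders. Every skeleton of positive dimension of these complexes is also a $\lambda$-high dimensional expander.
\end{theorem}

For $n\ge2$ our clique complexes have dimension $n$. The statement in \cite{FI} refers to the $(n-1)$-dimensional clique complex; the assertion about skeleta covers that wording as well.

As in the example, we construct graphs $X_1,\ldots,X_{n+1}$ such that every vertex link of $X_{m+1}$ is isomorphic to $X_m$. This time $X_{n+1}$ grows while the others stay fixed. The graphs come from a group whose generators can be \emph{permuted} by automorphisms and \emph{deleted} by endomorphisms. Permutation makes the product, the symmetrization and their spectral analysis unnecessary. Deletion identifies the links in a few lines. It replaces the explicit description of the matrix subgroups and their intersections, the axioms of subgroup geometry systems, and the separate verification that the coset complex is a clique complex. The only subgroup we have to compute has order $p^3$. No outside result is used beyond basic algebra and the spectral theorem.

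Several ingredients are borrowed. The plan of taking a coset complex, estimating its one-dimensional links and trickling down is that of \cite{KO}. Lemma~\ref{lem:trickle} and its proof are due to Oppenheim \cite{Opp}, following Garland's method, and the eigenvalue computation in Claim~\ref{cl:plane} is standard (see \cite{HS}). Groups in which pairs of generators span Heisenberg groups are studied by Ershov and Jaikin-Zapirain \cite{EJ}. Deletion of generators is a known way to control intersections of subgroups and cosets; see Auinger, Bitterlich and Otto \cite{ABO}. The generators $1+x_i$ are those of the Magnus expansion, and the ring in which \emph{every} repetition of a variable is zero is Milnor's \cite{Mil}. The contribution here is to forbid only \emph{close} repetitions, and to observe that this gives the whole theorem.

\paragraph*{Organization}
The rest of this section fixes the definitions and proves the trickling-down lemma. In Section~\ref{sec:coset} we obtain hyper-regular graphs from generators that can be permuted and deleted. In Section~\ref{sec:construction} we construct such generators and prove Theorem~\ref{thm:main}. The exact degrees, which the proof does not need, are computed in Section~\ref{sub:degrees}.

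\subsection{Clique complexes and high dimensional expanders}

The \emph{clique complex} of a graph has the cliques as its faces. A face with $k+1$ vertices has dimension $k$, and the \emph{$\ell$-skeleton} consists of the faces of dimension at most $\ell$. An $\ell$-dimensional complex is \emph{pure} if each face lies in an $\ell$-dimensional one. For a graph $Y$, possibly with edge weights, $\lambda_2(Y)$ denotes the second largest eigenvalue, counted with multiplicity, of the transition matrix of its random walk.

\begin{definition}[High dimensional expander]\label{def:hdx}
Let $K$ be a pure $\ell$-dimensional complex, and let $\tau$ be a face with $0\le|\tau|\le\ell-1$. Form the graph whose edges are the pairs $e$, disjoint from $\tau$, for which $\tau\cup e$ is a face. Weight $e$ by the number of $\ell$-dimensional faces containing $\tau\cup e$. If all these graphs have $\lambda_2\le\lambda$, then $K$ is a (one-sided) \emph{$\lambda$-high dimensional expander}.
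\end{definition}

This is the notion used in \cite{FI}. For hyper-regular graphs the weights can be ignored.

\begin{observation}\label{obs:weights}
Let $\Gamma$ be $(d_0,\ldots,d_{n-1})$-regular, and suppose that the unweighted link of each clique with at most $n-1$ vertices has $\lambda_2\le\lambda$. Then for $1\le\ell\le n$, the $\ell$-skeleton of the clique complex of $\Gamma$ is a $\lambda$-high dimensional expander.
\end{observation}

\begin{proof}
For $1\le k\le n$, every $k$-clique has exactly $d_{k-1}>0$ common neighbors. Adding one vertex at a time, we see that the number of $(\ell+1)$-cliques containing a given face of the skeleton is positive and depends only on the size of that face. So the skeleton is pure, and the weights in each link are constant.
\end{proof}

\subsection{Spectral expansion from links}

\begin{lemma}[Trickling down \cite{Opp}]\label{lem:trickle}
Let $Z$ be a regular graph of positive degree, and let $Y$ be a finite connected graph whose vertex links are all isomorphic to $Z$. If $\lambda_2(Z)\le 1/r$ with $r>1$, then $\lambda_2(Y)\le 1/(r-1)$.
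\end{lemma}

\begin{proof}
The graph $Y$ is regular and connected, so $\theta:=\lambda_2(Y)<1$. Let $f$ be a corresponding eigenfunction with $\E f^2=1$. Choose an ordered triangle $(v,u,w)$ uniformly at random. All edges lie in the same number of triangles, so $(u,w)$ is a uniform oriented edge, and $v$ and $u$ are each uniform vertices.

Given $v$, the pair $(u,w)$ is a uniform oriented edge of the link of $v$. The mean of $f$ on this link is $\theta f(v)$. Writing $f$ on the link as its mean plus a function of mean zero gives
\[
\E\big[f(u)f(w)\mid v\big]\le \theta^2f(v)^2+\frac1r\Big(\E\big[f(u)^2\mid v\big]-\theta^2f(v)^2\Big).
\]
Averaging over $v$ yields $\theta\le\theta^2+(1-\theta^2)/r$. Subtract $\theta^2$ and divide by $1-\theta$ to get $\theta\le(1+\theta)/r$, that is, $\theta\le1/(r-1)$.
\end{proof}

\section{Coset graphs}\label{sec:coset}

Let $I=\{0,\ldots,n\}$, and let $G$ be a finite group generated by elements $g_i$, $i\in I$. Throughout this section we assume:
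\begin{itemize}
\item[(P)] For each permutation $\sigma$ of $I$, some automorphism of $G$ sends $g_i$ to $g_{\sigma(i)}$ for all $i$.
\item[(D)] For each $i\in I$, some endomorphism $\pi_i$ of $G$ sends $g_i$ to $1$ and fixes $g_j$ for all $j\ne i$.
\end{itemize}
For $J\subseteq I$ put $G_J=\langle g_j:j\in J\rangle$. We abbreviate $J\setminus\{j\}$ to $J-j$.

\begin{definition}[Coset graph]
Let $\emptyset\ne J\subseteq I$. The vertex set of $X_J$ is the disjoint union, over $j\in J$, of the sets of left cosets $G_J/G_{J-j}$. The members of $G_J/G_{J-j}$ are said to have \emph{type} $j$. Two vertices are adjacent if they have different types and intersect as subsets of $G_J$.
\end{definition}

\begin{lemma}\label{lem:link}
If $|J|\ge2$, then $X_J$ is connected, and the link of each vertex of type $i$ is isomorphic to $X_{J-i}$.
\end{lemma}

\begin{proof}
For $g\in G_J$, the vertices containing $g$ form a clique $Q_g$, and these cliques cover all vertices. For $i\in J$, the cliques $Q_g$ and $Q_{gg_i}$ share the vertex $gG_{J-j}$ for any $j\in J-i$. Since these $g_i$ generate $G_J$, the graph is connected.

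Left multiplication by $G_J$ preserves adjacency and is transitive on each type, so it suffices to consider the vertex $G_{J-i}$ of type $i$. Its neighbors are the cosets $C=hG_{J-j}$ with $j\in J-i$ and $h\in G_{J-i}$. Since $\pi_i(h)=h$, we have
\begin{equation}\label{eq:retract}
\pi_i(C)=hG_{J-i-j}\subseteq C .
\end{equation}
Thus $C\mapsto\pi_i(C)$ maps the neighbors of type $j$ onto the vertices of type $j$ in $X_{J-i}$. If two neighbors intersect, so do their images. If the images intersect, so do the neighbors, by the inclusion in \eqref{eq:retract}. For neighbors of equal type this shows that the map is injective, because distinct cosets of one subgroup are disjoint. For neighbors of different types it shows that the map preserves adjacency and non-adjacency.
\end{proof}

By (P), the isomorphism class of $X_J$ depends only on $m=|J|$. We write $X_m$ for this graph and $|X_m|$ for its number of vertices.

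\begin{corollary}\label{cor:regular}
For $0\le k\le n$, the link of every $k$-clique of $X_{n+1}$ is isomorphic to $X_{n+1-k}$. The graph $X_{n+1}$ is $(d_0,\ldots,d_{n-1})$-regular with $d_k=|X_{n-k}|$, and its clique complex has dimension $n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:link} to the vertices of the clique one at a time. The lemma also shows that $X_{m+1}$ is $|X_m|$-regular for $1\le m\le n$, and in particular $|X_{m+1}|>|X_m|>0$. Finally, $X_{n+1}$ has $(n+1)$-cliques and no larger ones, since a clique contains at most one vertex of each type.
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{Words without close repetitions}

Fix $n\ge2$, a prime $p$ and an integer $s\ge n$. Call a word in the letters $x_0,\ldots,x_n$ \emph{admissible} if it has length at most $s$ and any two occurrences of the same letter have at least $n$ letters between them. An inadmissible word stays inadmissible when extended on either side. Hence the inadmissible words span a two-sided ideal in the ring of noncommutative polynomials, and we may define
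\[
R=\F_p\langle x_0,\ldots,x_n\rangle\big/(\text{inadmissible words}).
\]
This is a finite ring with the admissible words as a basis; the empty word is $1$. As $x_i^2=0$, the element $g_i=1+x_i$ is a unit of order $p$, with $g_i^{\,t}=1+tx_i$. Our group is
\[
G=\langle g_0,\ldots,g_n\rangle\le R^\times .
\]
Permuting the letters preserves the ideal. So does the substitution $x_i\mapsto0$, which sends each word to itself or to zero. These maps therefore induce ring endomorphisms of $R$, and their restrictions to $G$ give (P) and (D).

We will use one property of admissible words:
\begin{equation}\label{eq:words}
\text{a word that omits some letter is admissible if and only if it repeats no letter.}
\end{equation}
Indeed, with no repetition its length is at most $n\le s$. If there is a repetition, take two equal letters as close together as possible. The letters between them differ from each other, from the repeated letter and from the omitted one, so there are at most $n-1$ of them.

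\begin{claim}[Infinite family]\label{cl:growth}
The graphs $X_1,\ldots,X_n$ do not depend on $s$, whereas $|X_{n+1}|\to\infty$ as $s\to\infty$.
\end{claim}

\begin{proof}
Let $J\subsetneq I$. By \eqref{eq:words}, the subring generated by the $x_j$ with $j\in J$ does not depend on $s$. Hence neither do $G_J$ and $X_J$. On the other hand,
\[
(g_0g_1\cdots g_n)^k=(x_0x_1\cdots x_n)^k+\text{a combination of shorter words},
\]
and the leading word is admissible for $0\le k\le s/(n+1)$. These powers are therefore distinct. So $|G|>s/(n+1)$, and $|X_{n+1}|\ge|G|/|G_{I-0}|\to\infty$.
\end{proof}

\subsection{Expansion}

\begin{claim}\label{cl:plane}
$\lambda_2(X_2)\le1/\sqrt p$.
\end{claim}

\begin{proof}
Write $x=x_0$, $y=x_1$ and $[a,b,c,d]=1+ax+by+c\,xy+d\,yx$. By \eqref{eq:words}, these five words are linearly independent and all other words in $x,y$ vanish. Thus
\begin{equation}\label{eq:mult}
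\begin{aligned}
{}[a,b,c,d]\,(1+tx)&=[a+t,\ b,\ c,\ d+bt],\\
[a,b,c,d]\,(1+ty)&=[a,\ b+t,\ c+at,\ d].
\end{aligned}
\end{equation}
Both operations preserve the equation $c+d=ab$. Every solution is reached from $1$, since
\[
(1+cx)(1+y)(1-cx)(1-y)(1+by)(1+ax)=[a,b,c,ab-c].
\]
So $G_{\{0,1\}}=\{[a,b,c,d]:c+d=ab\}$. By \eqref{eq:mult}, a left coset of $\langle1+x\rangle$ is obtained by fixing $(b,c)$, and a left coset of $\langle1+y\rangle$ by fixing $(a,d)$. Hence $X_2$ is the $p$-regular bipartite graph on two copies of $\F_p^2$ with
\[
(b,c)\sim(a,d)\iff c+d=ab .
\]
This is the incidence graph of points and non-vertical lines in the affine plane.

Let $B$ be its biadjacency matrix, with rows indexed by the points $(b,c)$. Two distinct points have one common neighbor if their first coordinates differ, and none otherwise. So for $f:\F_p^2\to\mathbb R$,
\[
\|B^Tf\|^2=p\|f\|^2+\Big(\sum_{b,c}f(b,c)\Big)^2-\sum_b\Big(\sum_c f(b,c)\Big)^2 .
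\]
This is at most $p\|f\|^2$ when $f$ has sum zero, so the second largest singular value of $B$ is at most $\sqrt p$. The eigenvalues of the transition matrix of $X_2$ are the singular values of $B/p$ and their negatives, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\lambda<1$. We may also assume $n\ge2$, since the graphs for $n=2$ serve for $n=1$. Choose a prime $p$ with $\sqrt p\ge n-1+1/\lambda$, and consider the graphs $X_{n+1}$ for $s=n,n+1,\ldots$. By Corollary~\ref{cor:regular} and Claim~\ref{cl:growth}, they are hyper-regular with the same degrees, and their sizes tend to infinity.

For $2\le m\le n$, Lemma~\ref{lem:link} allows us to apply Lemma~\ref{lem:trickle} with $Z=X_m$ and $Y=X_{m+1}$. Starting from Claim~\ref{cl:plane}, induction gives
\[
\lambda_2(X_m)\le\frac1{\sqrt p-(m-2)}\le\lambda\qquad(2\le m\le n+1),
\]
where every denominator is at least $1/\lambda>1$. By Corollary~\ref{cor:regular}, the link of each clique of $X_{n+1}$ with at most $n-1$ vertices is one of these graphs. Observation~\ref{obs:weights} completes the proof.
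\end{proof}

\begin{remark}
The construction is related to the earlier ones as follows. Let $E_{i,j}$ denote the matrix units, with indices modulo $n+1$. The substitution $x_i\mapsto tE_{i,i+1}$ sends every inadmissible word to zero over $\F_p[t]/(t^{s+1})$. It therefore maps $G$ onto a group generated by elementary matrices, of the kind used in \cite{KO}. Any other cyclic order of the letters gives such a map too. In this sense $R$ contains all the orderings that \cite{FI} combine with their product.
\end{remark}

\subsection{Explicit degrees}\label{sub:degrees}

Let $w_r=\sum_{k=0}^r r!/(r-k)!$ be the number of words without repetition on $r$ letters, the empty word included. The sequence begins $1,2,5,16,65$, and $w_r<e\cdot r!$. The next proof is a version over $\F_p$ of a computation of Milnor \cite{Mil}.

\begin{proposition}
The degrees of $X_{n+1}$ are $d_k=(n-k)\,p^{\,w_{n-k-1}}$, for $0\le k\le n-1$.
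\end{proposition}

\begin{proof}
Take $J\subsetneq I$ with $|J|=m=n-k$, fix $i\in J$, and put $H=G_{J-i}$. Since $d_k=|X_m|=m\,[G_J:H]$, we must show that $[G_J:H]=p^{w_{m-1}}$.

Let $M\subseteq R$ be the span of the words that use only letters indexed by $J$ and contain $x_i$. By \eqref{eq:words}, for $u,v\in M$ and $j\in J-i$ we have $uv=0$ and $x_jux_j=0$. Hence
\[
(1+u)(1+v)=1+u+v,\qquad g_jug_j^{-1}=u+D_ju,\quad\text{where } D_ju=x_ju-ux_j .
\]
Let $W\subseteq M$ be the span of the elements $hx_ih^{-1}$, $h\in H$. By the first identity, $1+W$ is the group generated by the conjugates $hg_ih^{-1}$. It contains $g_i$, is normalized by $H$, and meets $H$ trivially. So $G_J=(1+W)H$ and $[G_J:H]=|W|$.

By the second identity, $W$ is the smallest subspace that contains $x_i$ and is invariant under the $D_j$. It is thus spanned by the elements $D_{j_1}\cdots D_{j_t}x_i$ with $t\ge0$ and $j_1,\ldots,j_t\in J-i$. Such an element vanishes if an index is repeated. Otherwise, exactly one word in its expansion ends in $x_i$, namely $x_{j_1}\cdots x_{j_t}x_i$, and its coefficient is $1$. The elements with distinct indices are therefore linearly independent, and $\dim W=w_{m-1}$.
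\end{proof}

\paragraph*{Examples}
We compare these degrees with those computed in \cite{FI} over a field of size $q$. The bounds on $\lambda_2$ in the two constructions agree when $q=p$.
\begin{itemize}
\item For $n=2$ the degrees are $(2p^2,p)$, against $(2q^5,q^2)$.
\item For $n=4$ they are $(4p^{16},3p^5,2p^2,p)$, against $(4q^{35},3q^{14},2q^7,q^4)$ for the construction that \cite{FI} tailor to this dimension.
\item In general $d_{n-1}=p$ and $d_0<np^{\,e\cdot(n-1)!}$. The full symmetrization gives $d_{n-1}=q^{2(n+1)!}$ and $d_0=nq^{(n+1)!\,(n+1)(n+2)(n+3)/12}$.
\end{itemize}

\section{Further questions}
\begin{enumerate}
\item For fixed $\lambda$, our $\log d_0$ still grows factorially with $n$. Can Theorem~\ref{thm:main} be proved with $\log d_0$ bounded by a polynomial in $n$?
\item Friedgut and Iluz ask for a probabilistic construction. Section~\ref{sec:coset} applies to any finite group satisfying (P) and (D). Is there a useful random model of such groups, in which the subgroups $G_J$ with $J\ne I$ stay fixed?
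\end{enumerate}

\end{document}
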